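\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}\newcommand{\cK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}\newcommand{\fD}{\mathfrak D}
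\newcommand{\bP}{\mathbf P}\newcommand{\bO}{\mathbf O}\newcommand{\bF}{\mathbf F}
\newcommand{\bd}{\mathbf d}\newcommand{\wt}{\widetilde}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\FM}{\mathrm{FM}}\renewcommand{\DH}{\mathrm{DH}}\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\Nm}{\mathrm{Nm}}\newcommand{\Pf}{\mathrm{Pf}}\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\Hilb}{\mathrm{Hilb}}\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\gr}{\mathrm{gr}}\newcommand{\sgn}{\mathrm{sgn}}\newcommand{\ad}{\operatorname{ad}}
\newcommand{\git}{/\!\!/}

\title{Relative Dolbeault Geometric Langlands over Singular Hitchin Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=G/H$ be a strongly tempered affine spherical variety with dual symplectic representation $S_X$. Hameister, Luo and Morrissey conjectured a formula for the Fourier-Mukai transform of its Dolbeault period sheaf. They proved it in examples, up to translations and on generic Hitchin fibers. We prove the duality, with translations and with the period sheaf normalized by half-densities, for every such $X$. It holds over every point of the Hitchin base at which the determinant of $S_X$ is not identically zero, however singular the cameral curve. On the regular locus of the dual Hitchin system (on an open subgroup of it, when the cameral curve is non-reduced), the transform is a spinor bundle for the Dirac-Higgs bundle of $S_X$. This covers the triple product and Gross-Prasad cases. In the Rankin-Selberg case we also obtain a formula on the entire stack of Higgs bundles. The main tool is the smallness of the relative Hitchin map in versal families.
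\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Hitchin System and Its Poincar\'e Bundle}

Let $G$ be a connected reductive group of rank $r$ over $\C$, with dual group $G^\vee$. Let $C$ be a smooth projective curve of genus $g\ge2$ with canonical bundle $K$. Let $L$ be either $K$ or a line bundle of even degree at least $2g$. We fix square roots $K^{1/2}$ and $L^{1/2}$, equal if $L=K$. The stacks $\cM_G$ and $\cM_{G^\vee}$ of $L$-twisted Higgs bundles fiber over a common base $\cA=\Gamma(C,\fc_L)$, where $\fc=\fg\git G$. As in \cite{Ngo}, $\cA^\diamondsuit\subset\cA^\heartsuit$ are the open sets of sections which are transverse to, respectively not contained in, the discriminant.

Over $\cA^\diamondsuit$ the two fibrations are dual \cite{DP,CZ}. In Section \ref{sec:hitchin} we extend their Poincar\'e bundle over all of $\cA$, to a line bundle $\bP$ on
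\[
\cM_G^{\gr}\times_\cA\cM^\circ_{G^\vee}.
\]
Here $\cM_G^{\gr}$ classifies Higgs bundles which are regular at the generic point of $C$, and $\cM^\circ_{G^\vee}$ is an open substack of the everywhere regular locus. It is the whole regular locus over $\cA^\heartsuit$, and in every other fiber it contains the component of the Kostant section. We write $\FM$ for the integral transform with kernel $\bP$.

\subsection{The Period Sheaf and the $A$ Side}

\begin{definition}\label{def:st}
Let $H\subset G$ be reductive. We call $X=G/H$ \emph{strongly tempered} if there is a Borel subgroup $B$ with $HB$ open and $H\cap B=1$, such that $H_\alpha=H\cap P_\alpha$ is a torus for every simple root $\alpha$. Here $P_\alpha\supset B$ is the minimal parabolic attached to $\alpha$.
\end{definition}

This is the condition that $G_X^\vee=G^\vee$ with no roots of type $N$ \cite[\S1.1]{SW}. It is the strongly tempered case of \cite{HLM}, with $G$ acting faithfully.

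Put $N=\fh^\perp$. Let $h\colon\cM\to\cA$ be the derived stack of lifts of $a\colon C\to\fc_L$ to $[N/H]_L$. Its points are pairs $(E,\gamma)$ consisting of an $H$-bundle $E$ and a section $\gamma$ of $N_E\otimes L$. Let $p\colon\cM\to\cM_G$ be the natural map. For an orthogonal bundle $V$ on $C$, let $\pf(V)$ be the Pfaffian square root of $\det R\Gamma(C,V\otimes K^{1/2})$ \cite[\S4.2]{BD}.

\begin{definition}
The \emph{normalized period sheaf} is $p_*\cN$, where $\cN=\pf(\fh_E)^{\otimes2}\otimes\pf(\fg_E)^{-1}$.
\end{definition}

Thus $\cN$ is the pullback of $\omega_{\Bun_H}\otimes\omega_{\Bun_G}^{-1/2}$, and it is a square root of $\omega_{\cM/\cA}$. In \cite{HLM} the sheaf $p_*\cO_\cM$ is used. On any one of the Hitchin fibers considered there, neither the twist nor the derived structure is visible, because $h$ is finite and \'etale there.

\subsection{The Dual Representation and the $B$ Side}

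Let $S_X$ be the symplectic representation of $G^\vee$ attached to $X$ in \cite{SW,BZSV}; we recall it in \S\ref{sec:colors}. Let $\cA^\flat\subset\cA$ be the open set of $a$ along which the determinant of $\fg^\vee$ on $S_X$ is not identically zero. This is the locus $\cA^{S_X-\heartsuit}$ of \cite{HLM}. For a representation $V$ of $G^\vee$, the Dirac-Higgs complex on $\cM_{G^\vee}$ has fibers
\[
\DH(V)_{(\check E,\phi)}=R\Gamma\big(C,\;V_{\check E}\otimes K^{1/2}L^{-1/2}\xrightarrow{\ \phi\ }V_{\check E}\otimes K^{1/2}L^{1/2}\big),
\]
with the two terms in degrees $-1$ and $0$. For $L=K$ this is the usual one. For other $L$, the twist is the one compatible with Serre duality. Over $\cA^\flat$, the complex $\DH(S_X)$ is a vector bundle of rank $2d$, where
\[
d=\tfrac12\dim S_X\cdot\deg L.
\]
Serre duality gives it a nondegenerate quadratic form.

\subsection{Main Results}

The main theorem of \cite{HLM} treats six families of spherical varieties. Three of them are strongly tempered: the triple product, Rankin-Selberg and Gross-Prasad cases. It computes the transform after replacing $\cM$ by its group of symmetries, which forgets the position of $\cM$ inside each Hitchin fiber. It is also restricted to an open set $\cA^\natural$ over which the Hitchin fibers are smooth and $h$ is unramified. We remove both restrictions, for all strongly tempered $X$.

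\begin{thm}\label{thm:main}
Let $X$ be strongly tempered, and let $\cF=\FM(p_*\cN)$ on $\cM^\circ_{G^\vee}|_{\cA^\flat}$.
\begin{enumerate}
\item $\cF$ is a vector bundle of rank $2^d$, placed in degree $0$.
\item $\cF$ is a spinor bundle for $\DH(S_X)$. That is, there is an isomorphism of algebras
\[
\mathrm{Cl}\big(\DH(S_X)\big)\simeq\mathcal End(\cF).
\]
\item Suppose that $S_X=S_X^+\oplus S_X^-$ is polarized. Then $h$ has a section over $\cA^\flat$ with values in regular Higgs bundles. If this section is taken as the origin of $\cM_G$, then
\[
\cF\simeq{\textstyle\bigwedge^\bullet}\DH(S_X^+).
\]
\end{enumerate}
\end{thm}

Part (3) is the polarized conjecture of \cite{HLM}, in normalized form and extended to singular fibers. Part (2) is a Dolbeault form of \cite[Conjecture 12.8.1]{BZSV}, and it needs no polarization. Part (1) is a vanishing theorem, since $h$ has in general fibers of positive dimension over $\cA^\flat$ (see \S\ref{sec:RS}).

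For general linear groups, Arinkin's Poincar\'e sheaf allows one to leave the regular locus. In the Rankin-Selberg case we can then remove every restriction on the $B$ side. Let $\cM^{\mathrm{cyc}}\subset\cM$ be the open substack defined by the cyclicity condition of \S\ref{sec:RS}. It contains $\cM|_{\cA^\flat}$.

\begin{thm}\label{thm:RS}
Let $X=\GL_n\times\GL_{n+1}/\GL_n$. The transform of $p_*(\cN|_{\cM^{\mathrm{cyc}}})$ by Arinkin's kernel is $\bigoplus_{m\ge0}\bigwedge^m\DH(\mathrm{std}_n\otimes\mathrm{std}_{n+1})$ on the entire stack $\cM_{G^\vee}$, over the entire Hitchin base.
\end{thm}

These results fall short of the most general statement one could hope for. We do not treat tempered $X$ with $G_X^\vee\ne G^\vee$. Outside the Rankin-Selberg case, we prove nothing on the complement of $\cM^\circ_{G^\vee}|_{\cA^\flat}$.

The proof of Theorem \ref{thm:main} does not use a classification of the varieties $X$. \'Etale locally on $\cA^\flat$, the map $h$ is a base change of a projective map between smooth varieties, and we show that the latter is small (Proposition \ref{prop:small}). Minuscule Hecke correspondences make the Clifford algebra act on $R^0h_*\cN$ (Proposition \ref{prop:clifford}). Together these two facts force the higher direct images to vanish (Theorem \ref{thm:local}).

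\subsection{Relation to Other Work}

The role of the Dirac-Higgs bundle and of its spinors was predicted by Hitchin \cite{Hi} and Gaiotto \cite{Ga}. On the way to Theorem \ref{thm:main} we prove the Pfaffian conjecture and the matching of divisors of \cite{HLM} for strongly tempered $X$ (Corollary \ref{cor:pf}). We claim no novelty for this step: it is reported in \cite[\S1.5]{HLM} as a result of Ben-Zvi, Sakellaridis and Venkatesh.

In the de Rham setting, K.~Chen and Z.~Wang \cite{CW} have proved the analogue of Theorem \ref{thm:main}(1),(2) in the Gross-Prasad case, over the irreducible local systems in the neutral component. They use the Clifford action constructed in \cite{LW} and a calculation in the classical limit. A Poincar\'e line bundle for integral cameral curves was constructed by M.~Li \cite{Li2}.

Several of our arguments have earlier models. Proposition \ref{prop:ineq} adapts the hyperplane section argument of \cite{MV}, in the way Sakellaridis and Wang \cite{SW} did for Zastava spaces. The dimension count in Proposition \ref{prop:small} is the one behind the monopole formula in \cite{BFN}. Theorem \ref{thm:local} uses the depth argument which characterizes coherent intersection complexes \cite{AB}. Theorem \ref{thm:RS} is a coherent counterpart of Lysenko's geometric Rankin-Selberg method \cite{Ly}.

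\subsection{Conventions}

Functors are derived unless written $R^i$. We fix a nondegenerate invariant form $(\ ,\ )$ on $\fg$ which is nondegenerate on $\fh$. It identifies $\fc=\ft/W$ with $\fg^\vee\git G^\vee$, and it makes each coweight a linear function on $\ft$. We write $\chi\colon N\to\fc$ for the Chevalley map, $\bO=\C[[z]]$ and $\bF=\C((z))$.

\section{The Hitchin Fibration}\label{sec:hitchin}

In this section we construct the kernel $\bP$. The variety $X$ plays no role here.

\subsection{Generically Regular Higgs Bundles}

\begin{lem}\label{lem:CM}
The map $\cM_G^\gr\to\cA$ is a flat local complete intersection of the expected dimension. In particular $\cM_G^\gr$ agrees with the derived stack of lifts of $a$. The complement of $\cM_G^{\mathrm{reg}}|_{\cA^\heartsuit}$ in it has codimension at least two.
\end{lem}

\begin{proof}
The relative tangent complex is $R\Gamma(C,\fg_E\to\fg_E\otimes L\to a^*T\fc_L)$, and the last arrow is generically onto. So the derived stack is quasi-smooth over $\cA$, of virtual dimension $e_G=r(g-1)+\frac12(\dim\fg-r)\deg L$. It remains to bound the fiber dimensions by $e_G$. By scaling the Higgs field, it suffices to bound the nilpotent cone.

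We recall the standard count. Let $\fg=\bigoplus\fg_j$ be the grading attached to a nilpotent orbit, let $P$ be its parabolic, and put $c=\dim\fg_0+\dim\fg_1\ge r$. Consider $P$-bundles with a section $\phi$ of $\fg_{\ge2,E}\otimes L$ lying generically in that orbit. They form a smooth stack of dimension $\dim\fg_{\ge2}\cdot\deg L+c(g-1)-\deg\fg_{1,E}$. The map $\phi\colon\fg_{-1,E}\to\fg_{1,E}\otimes L$ is generically bijective, so $-\deg\fg_{1,E}\le\frac12\dim\fg_1\cdot\deg L$. The dimension is therefore at most $c(g-1)+\frac12(\dim\fg-c)\deg L\le e_G$.

Evaluation at two general points of $C$ shows that $\cA\setminus\cA^\heartsuit$ has codimension at least two. The irregular locus is empty over $\cA^\diamondsuit$. In each fiber over $\cA^\heartsuit$ it has dimension less than $e_G$, by the product formula and the theorem of Kazhdan and Lusztig \cite[\S\S3.7, 4.15, 4.16]{Ngo}.
\end{proof}

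\subsection{Abel-Jacobi Maps}

Let $\wt C$ be the universal cameral curve, $J$ the regular centralizer, and $\cP_G$ the stack of $J_a$-torsors on $C$. A $J_a$-torsor $E$ and a character $\mu$ of $T$ give a line bundle $E_\mu$ on $\wt C_a$. We fix a section of $\cM_G^{\mathrm{reg}}$, called the \emph{origin}. Comparison with it turns a Higgs bundle into a $J_a$-torsor over the open subset of $C$ where it is regular. For $G^\vee$ the origin is always the Kostant section.

There is a norm map $\Nm\colon\Bun_T(\wt C/\cA)\to\cP_G$. We put $\AJ(\tilde x,\lambda)=\Nm\,\cO(\lambda\tilde x)$.

\begin{lem}\label{lem:AJ}
The map $\Nm$ is smooth. Over $\cA^\heartsuit$, every point of $\cP_G$ is a sum $\sum_j\AJ(\tilde x_j,\lambda_j)$ in which the $\tilde x_j$ avoid a given finite set. The $\tilde x_j$ can be chosen so that the sum map, from a fiber power of $\wt C$ to $\cP_G$, is smooth at $(\tilde x_j)$.
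\end{lem}

\begin{proof}
The norm $\mathrm{Res}_{\wt C/C}T\to J$ is onto on Lie algebras, hence on their $H^1$. This proves the first claim.

For $a\in\cA^\heartsuit$, the norm is generically a surjection of tori with connected kernel. The field $\C(C)$ and its completions are $C_1$. So $J_a$-torsors are generically trivial, and $J_a$ inherits weak approximation from $\mathrm{Res}\,T$. A torsor thus has a rational section which is regular at the branch points and on the given finite set. The divisor of this section is the required sum. To obtain smoothness, add pairs $(\tilde x,\lambda),(\tilde x,-\lambda)$ with $\tilde x$ general. By Serre duality, the resulting tangent vectors span $H^1(C,\mathrm{Lie}\,J_a)$.
\end{proof}

\begin{definition}
$\cM^\circ_{G^\vee}\subset\cP_{G^\vee}=\cM_{G^\vee}^{\mathrm{reg}}$ is the image of the norm map for $G^\vee$.
\end{definition}

By Lemma \ref{lem:AJ} it is an open subgroup, equal to $\cP_{G^\vee}$ over $\cA^\heartsuit$.

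\subsection{The Poincar\'e Bundle on Singular Fibers}

Over $\cA^\diamondsuit$, the duality of \cite{DP} and \cite[\S3]{CZ} is given by a bimultiplicative line bundle $\bP$ on $\cP_G\times_\cA\cP_{G^\vee}$ such that
\begin{equation}\label{eq:H}
\bP(\AJ(\tilde x,\lambda),\xi)=\xi_\lambda|_{\tilde x}.
\end{equation}
More precisely, the torsor $\xi$ attached to a multiplicative line bundle on $\cP_G$ is constructed in \cite{CZ} by pulling that line bundle back along $\AJ$. The invariance of $\Nm$ under $W$ is then used to descend from $\wt C$ to $C$.

Apply this construction to the line bundle $E\mapsto E_\mu|_{\tilde y}$, with $\tilde y$ unramified over $y\in C$. For $x\ne y$, the torsor $\AJ(\tilde x,\lambda)$ is canonically trivial at $y$, compatibly with $W$. So the resulting $\xi$ is trivialized away from $y$, and the trivialization has divisor $\sum_ww(\mu\tilde y)$. Hence
\begin{equation}\label{eq:Hdual}
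\bP(E,\AJ(\tilde y,\mu))=E_\mu|_{\tilde y}.
\end{equation}
By construction, for $x\ne y$ the isomorphisms \eqref{eq:H} and \eqref{eq:Hdual} give the same trivialization of $\bP(\AJ(\tilde x,\lambda),\AJ(\tilde y,\mu))$.

Consider formal sums $\bd=\sum_i\mu_i\Gamma_i$, where the $\mu_i$ are characters of $T$ and the $\Gamma_i$ are effective Cartier divisors on $\wt C_a$. Let $\cT$ be the scheme of those sums at which the map $\bd\mapsto\Nm\,\cO(\bd)\in\cP_{G^\vee}$ is smooth. Taking differences of very ample divisors, we see that $\cT\to\cM^\circ_{G^\vee}$ is onto. We may even require the $\Gamma_i$ to avoid a given finite set.

Let $\cU\subset\cM_G^\gr\times_\cA\cT$ be the open substack where $E$ is regular at the points below the $\Gamma_i$. It is a smooth cover of $\cM_G^\gr\times_\cA\cM^\circ_{G^\vee}$, and it carries the line bundle
\[
\ell(E,\bd)=\bigotimes_i\mathrm{Norm}_{\Gamma_i}(E_{\mu_i}).
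\]
On a dense open substack, \eqref{eq:Hdual} identifies $\ell$ with the pullback of $\bP$.

\begin{prop}\label{prop:P}
The resulting rational descent datum on $\ell$ is regular and invertible. So $\ell$ descends to a line bundle on $\cM_G^\gr\times_\cA\cM^\circ_{G^\vee}$. This line bundle extends $\bP$, and we denote it by $\bP$ as well.
\end{prop}

\begin{proof}
The descent datum lives on a stack which is smooth over $\cM_G^\gr$. By Lemma \ref{lem:CM} this stack is Cohen-Macaulay and reduced, and we may assume that $E$ is regular and $a\in\cA^\heartsuit$.

An isomorphism $\Nm\,\cO(\bd)\simeq\Nm\,\cO(\bd')$ gives a section $\varphi$ of the regular centralizer of $G^\vee$, defined away from the points below $\bd$ and $\bd'$. By Lemma \ref{lem:AJ}, after a smooth base change we have $E=\sum_j\AJ(\tilde x_j,\lambda_j)$, with the $x_j$ away from those points. Then $\ell(E,\bd)$ and $\ell(E,\bd')$ are trivialized. By \eqref{eq:H}, the descent datum is the unit $\prod_j\lambda_j(\varphi(\tilde x_j))$.

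The cocycle condition holds generically, hence everywhere. The same trivializations show that the descended bundle agrees with $\bP$ over all of $\cA^\diamondsuit$.
\end{proof}

\section{Invariant Theory}\label{sec:inv}

From now on $X$ is strongly tempered.

\subsection{Colors and the Dual Representation}\label{sec:colors}

Let $\cB$ be the flag variety of $G$, and let $\cB^\circ\simeq H$ be the open orbit through $B$. Since $\cB^\circ$ is affine, its complement is a union of prime divisors, the \emph{colors}. We call the fibers of $\pi_\alpha\colon\cB\to G/P_\alpha$ the $\alpha$-lines. We have $H_\alpha\simeq\Gm$ and $\pi_\alpha^{-1}(H/H_\alpha)=H\times^{H_\alpha}\mathbb P^1$. So the $\alpha$-line through $B$ meets exactly two colors $D_\alpha^\pm$. It meets them transversely, at the two fixed points of $H_\alpha$.

Let $\Theta=-\Theta$ be the set of $H$-conjugacy classes of the isomorphisms $\lambda\colon\Gm\to H_\alpha$, for all simple roots $\alpha$. Suppose that $B'=\lim_{z\to0}\lambda(z)B$ lies on the color $D$. Then the image of $-\lambda$ in the Cartan quotient of $B'$ is the valuation $v_D$ of $D$. It satisfies $\langle\alpha,v_D\rangle=1$, and $v_{D_\alpha^+}+v_{D_\alpha^-}=\alpha^\vee$. We put
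\[
S_X=\bigoplus_{\lambda\in\Theta}V^\lambda,
\]
where $V^\lambda$ is the irreducible $G^\vee$-module with extreme weight $\lambda$. We check in Corollary \ref{cor:pf} that the multiplicities are the usual ones. We use one result of Sakellaridis and Wang.

\begin{thm}[{\cite[Corollary 7.3.4]{SW}}]
For $X$ as in Definition \ref{def:st}, the valuations of the colors are minuscule coweights of $G$.
\end{thm}

So each $\lambda\in\Theta$ gives a grading $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$, with $\fg_i=\fh_i\oplus N_i$. Put $n_\lambda=\dim\fh_1$.

\begin{lem}\label{lem:colors}
\begin{enumerate}
\item If $B'\notin\cB^\circ$, then $H\cap B'$ contains a cocharacter whose class lies in $\Theta$.
\item We have $\langle2\rho,v_D\rangle=1$ for every color $D$. For $\lambda\in\Theta$, we have an equality of virtual representations of $\Gm$
\begin{equation}\label{eq:weights}
N=\fh+\C(1)+\C(-1)+(r-2)\C.
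\end{equation}
In particular $\dim N_1=n_\lambda+1$ and $\dim\fg_1=2n_\lambda+1$.
\item If $\lambda\in\Theta$ is proportional to a coroot of $G$, then $\lambda\ne-\lambda$ in $\Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $O$ be the orbit of $B'$. As $O$ is not open, there is an $\alpha$ such that $O$ is not dense in $\pi_\alpha^{-1}\pi_\alpha(O)$. The $\alpha$-line $l$ through $B'$ then meets $O$ in a finite set. So any torus of $H$ which preserves $l$ fixes $B'$. A general point of $l$ lies in a larger orbit. If that orbit is $\cB^\circ$, take the conjugate of $H_\alpha$ which preserves $l$. Otherwise use descending induction on $\dim O$. The argument also shows that every color is some $D_\alpha^\pm$.

(2) At $B'=\lim\lambda(z)B$ the stabilizer is $H_\alpha$, and the normal weight of the orbit is $1$. So $\fg/\fb'=\fh-\C+\C(1)$. Summing the weights gives $\langle2\rho,v_D\rangle=1$. The identity $\fg=\ft+\fg/\fb'+(\fg/\fb')^*$ gives \eqref{eq:weights}.

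(3) Suppose that $v_D=c\beta^\vee$ with $\beta>0$. Then $2c$ is an integer and $2c\langle\rho,\beta^\vee\rangle=1$. So $c=\frac12$ and $\beta$ is simple. It is the only simple root pairing positively with $v_D$. Hence $D$ is one of $D_\beta^\pm$, and both of these have valuation $\beta^\vee/2$. Both have degree one on $\beta$-lines and degree zero on the other lines, so they are linearly equivalent. A function with divisor $D_\beta^+-D_\beta^-$ is a unit on $\cB^\circ\simeq H$, hence a multiple of a character. This character is nonconstant on $H_\beta$, so it distinguishes $\lambda$ from $-\lambda$.
\end{proof}

\subsection{An Inequality for Coweights of $H$}

For a coweight $\mu$ of $H$ and an $H$-module $V$, let $\rho_V(\mu)$ be the sum of the positive weights of $\mu$ on $V$. Put
\[
\Delta(\mu)=\rho_N(\mu)-\rho_\fh(\mu).
\]
By \eqref{eq:weights}, $\Delta=1$ on $\Theta$. The next inequality is the source of smallness.

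\begin{prop}\label{prop:ineq}
If $\mu\ne0$ lies in the coroot lattice of $H$, then $\Delta(\mu)\ge2$.
\end{prop}

\begin{proof}
Let $U$ be the unipotent radical of $B$, and let $S^\nu=U(\bF)z^\nu\subset\Gr_G$. The boundary of $S^\nu$ is $\bigcup_{\nu'<\nu}S^{\nu'}$, and it is a hyperplane section of the closure \cite[Proposition 3.1]{MV}. We view the neutral component $\Gr_H^0$ as a closed subset of $\Gr_G$. Its points are represented by elements $k\in H^{\mathrm{sc}}(\bF)$.

A color $D$ is cut out by an $H^{\mathrm{sc}}$-invariant linear form on an irreducible $G^{\mathrm{sc}}$-module, of highest weight $\chi_D$ say. The number $\langle\chi_D,\alpha^\vee\rangle$ is $1$ if $D=D_\alpha^\pm$ and $0$ otherwise. So $\sum_D\chi_D=2\rho$. Let $v$ be the highest weight vector for $B$, and let $k$ represent a point of $\Gr_H^0\cap S^\nu$. The vector $k^{-1}v$ has valuation $-\langle\chi_D,\nu\rangle$, while the linear form takes a nonzero constant value on it. Therefore
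\begin{equation}\label{eq:contact}
\langle\chi_D,\nu\rangle=\text{the order of contact of the arc }k^{-1}B\in\cB(\bO)\text{ with }D\ \ \ge\ 0.
\end{equation}

Let $Y\subset\Gr_H^0$ be an irreducible projective variety of dimension $m\ge1$, with general point in $S^\nu$. We claim that $\langle\rho,\nu\rangle\ge m+1$. The set $Y\setminus S^\nu$ has a component of dimension $m-1$, whose general point lies in some $S^{\nu'}$ with $\nu'<\nu$. By induction we may therefore assume that $m=1$.

Suppose that $\langle\rho,\nu\rangle\le1$. By \eqref{eq:contact}, all the $\langle\chi_D,\nu'\rangle$ vanish and $\nu-\nu'$ is a simple coroot $\alpha^\vee$. So for $k\in Y\cap S^\nu$, the arc $k^{-1}B$ meets no color other than $D_\alpha^\pm$. Now $H/H_\alpha$ is affine, so its complement in $G/P_\alpha$ is a divisor. The preimage of that divisor is a union of colors other than $D_\alpha^\pm$. Thus $k^{-1}P_\alpha\in(H/H_\alpha)(\bO)$, that is, $k\in H_\alpha(\bF)H(\bO)$. This makes $Y\cap S^\nu$ countable, a contradiction. The claim follows.

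Apply the claim to the closure of $\Gr_H^\mu$, which has dimension $\rho_\fh(\mu)\ge1$. Here $\nu\le\mu^+$, where $\mu^+$ is the $G$-dominant conjugate of $\mu$ \cite[Theorem 3.2]{MV}. So
\[
\rho_N(\mu)+\rho_\fh(\mu)=\langle2\rho,\mu^+\rangle\ge2\rho_\fh(\mu)+2.\qedhere
\]
\end{proof}

\subsection{The Chevalley Map in Codimension One}

Let $W_\lambda\subset W$ be the stabilizer of $\lambda$, so that $\fg_0\git G_0=\ft/W_\lambda$. Put
\[
\wt\fD=\coprod_{\lambda\in\Theta}\lambda^\perp/W_\lambda,
\]
and let $\fD\subset\fc$ be its reduced image. Replacing $\lambda$ by $-\lambda$ defines an involution $\iota$ of $\coprod_\lambda\ft/W_\lambda$, and of $\wt\fD$, over $\fc$.

\begin{prop}\label{prop:generic}
\begin{enumerate}
\item The map $\chi\colon N\to\fc$ is flat. It is an $H$-torsor over $\fc\setminus\fD$, and it identifies $N\git H$ with $\fc$. The elements over $\fc\setminus\fD$ are regular in $\fg$.
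\item For $\lambda\in\Theta$, the image of $N_0\to\ft/W_\lambda$ is $\lambda^\perp/W_\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
For $B'\in\cB$, consider the projection $N\cap\fb'\to\ft$. Its image is the orthogonal of the image of $\fh\cap\fb'$. Its kernel is the conormal space to the $H$-orbit of $B'$. There are finitely many orbits. So the pairs $(\gamma,B')$ with $\gamma\in N\cap\fb'$ and given image in $\ft$ form a set of dimension at most $\dim\cB=\dim N-r$. Hence $\chi$ is flat.

For $B'=B$ the projection is bijective; let $\sigma\colon\ft\to N$ be its inverse. Suppose that $\chi(\gamma)\notin\fD$. By Lemma \ref{lem:colors}(1), every Borel subalgebra containing $\gamma$ lies in the affine variety $\cB^\circ$. So there are finitely many of them, and $\gamma$ is regular. Each $y\in\ft$ over $\chi(\gamma)$ then comes from exactly one of them. Hence there is a unique element of $H$ taking $\gamma$ to $\sigma(y)$.

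The fiber is thus a single free orbit. Since $\fh\cap\fg_\gamma=0$, we have $N+[\fg,\gamma]=\fg$, so $\chi$ is smooth at $\gamma$. This gives the torsor property. An $H$-invariant polynomial on $N$ is therefore a rational function on $\fc$. It is regular, because its pullback by $\sigma$ is regular.

For (2), the image lies in $\lambda^\perp/W_\lambda$ because $\lambda\in\fh$. Conversely, take $B'=\lim\lambda(z)B$, and take $\lambda$-invariants in the surjection $N\cap\fb'\to\lambda^\perp$.
\end{proof}

\begin{prop}\label{prop:slice}
Let $y$ be a general point of a component of $\fD$. The closed orbit over $y$ has stabilizer $\lambda(\Gm)$ for some $\lambda\in\Theta$, and its slice representation is $\C(1)\oplus\C(-1)\oplus\C^{r-1}$. So, \'etale locally near $y$, the map $[N/H]\to\fc$ is
\begin{equation}\label{eq:model}
[\mathbb A^2/\Gm]\times\mathbb A^{r-1}\to\mathbb A^1\times\mathbb A^{r-1},\qquad(u,v,w)\mapsto(uv,w).
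\end{equation}
\end{prop}

\begin{proof}
We use Luna's slice theorem \cite{Lu}. Let $H'$ be the stabilizer and $N'=N-\fh+\fh'$ the slice, which is an orthogonal representation of $H'$. By Proposition \ref{prop:generic}(2), we may assume that $H'$ contains some $\lambda\in\Theta$. Write $N'=(N')^{H'}\oplus N''$.

The Luna stratum of $y$ lies in $\fD$, and $y$ is general. So $(N')^{H'}$ has dimension $r-1$, and $N''\git H'$ has dimension one. The ring $\C[N'']^{H'}$ is normal and graded, and it has no linear elements. It is therefore generated by the quadratic form $q$. By Proposition \ref{prop:generic}(1), $H'$ acts simply transitively on $\{q=1\}$. Since $q$ is nondegenerate on the $\lambda$-fixed part of $N''$, this fixed part is zero.

By \eqref{eq:weights}, $N''=\fh'+\C(1)+\C(-1)-\C$ as a $\lambda$-module. Hence the centralizer of $\lambda$ in $\fh'$ is a line, and $H'$ has rank one. If $H'$ had a root, that root would be a weight of $N''$, and then so would $0$. Thus $\fh'$ is a line and $N''=\C(1)\oplus\C(-1)$. Finally, $H'\simeq\{q=1\}$ is connected.
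\end{proof}

\subsection{Hecke Modifications and the Matching of Divisors}\label{sec:flips}

Let $\lambda\in\Theta$. A \emph{flip} of type $\lambda$ is an ordered pair of lifts of an arc $a\in\fc(\bO)$ which, in suitable frames, have the form
\begin{equation}\label{eq:flip}
\gamma=\gamma_{-1}+\gamma_0+z\gamma_1,\qquad\gamma'=\lambda(z)^{-1}\gamma=z\gamma_{-1}+\gamma_0+\gamma_1,\qquad\gamma_i\in N_i(\bO).
\end{equation}
Equivalently, the underlying $H$-bundles $E$ and $E'$ are in relative position $\lambda$. The \emph{label} of the flip is the image $\tilde x\in\lambda^\perp/W_\lambda$ of $\gamma_0(0)$. It lies over $a(0)$. The reverse pair $(\gamma',\gamma)$ is a flip of type $-\lambda$, with label $\iota\tilde x$. We put
\[
j(\gamma,\gamma')=\det\big(\fh_1\oplus\C\to N_1\big),\qquad(Y,s)\mapsto[\gamma_0(0),Y]+s\gamma_1(0).
\]
We compute $j(\gamma,\gamma')$ and $j(\gamma',\gamma)$ in dual bases.

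Normalize coordinates so that $\pi_\lambda\colon\ft/W_\lambda\to\fc$ has Jacobian determinant $\prod_{\langle\alpha,\lambda\rangle=1}\alpha$. For $\tilde x\in\ft/W_\lambda$ over $a(0)$, put
\[
Q(\tilde x)=d\lambda\big(\mathrm{adj}(d\pi_\lambda)\,\dot a(0)\big).
\]
Where $\pi_\lambda$ is \'etale, $Q$ is the Jacobian determinant times the derivative of $\lambda$ along the lift of $a$. In general, $a^{-1}(\wt\fD)$ is a reduced point at $\tilde x\in\wt\fD$ exactly when $Q(\tilde x)\ne0$. Since $\dim\fg_1$ is odd, $Q(\iota\tilde x)=Q(\tilde x)$. The following identity will give the Clifford relation.

\begin{lem}\label{lem:det}
For a flip with label $\tilde x$ we have $Q(\tilde x)=\pm j(\gamma,\gamma')\,j(\gamma',\gamma)$, with a sign depending only on $\lambda$.
\end{lem}

\begin{proof}
First allow arbitrary $\gamma_i\in\fg_i(\bO)$ in \eqref{eq:flip}, and let $A=\ad\gamma_0(0)|_{\fg_1}$. We claim that, with all terms evaluated at $z=0$,
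\begin{equation}\label{eq:Q}
Q(\tilde x)=\det(A)\,(\lambda,\dot\gamma_0)+(\gamma_{-1},\mathrm{adj}(A)\gamma_1).
\end{equation}
Both sides are polynomial in the $1$-jets of the $\gamma_i$. So we may assume that $\gamma_0(0)$ is regular semisimple. Put $w^2=z$. Then $\gamma$ is conjugate to $\gamma_0+w(\gamma_{-1}+\gamma_1)$. Choose $Y_{\pm1}\in\fg_{\pm1}$ with $[\gamma_0(0),Y_{\pm1}]=\gamma_{\pm1}(0)$, and conjugate by $\exp w(Y_1+Y_{-1})$. Modulo $w^3$, this gives the element
\[
\gamma_0(0)+z\big(\dot\gamma_0+\tfrac12[Y_1,\gamma_{-1}]+\tfrac12[Y_{-1},\gamma_1]\big)
\]
of $\fg_0[z]$. The derivative of $\lambda$ along it is $(\lambda,\dot\gamma_0)+(\gamma_{-1},A^{-1}\gamma_1)$. Multiplying by $\det A$ gives \eqref{eq:Q}.

For a flip, the first term of \eqref{eq:Q} vanishes. The second is, up to sign, the determinant of
\[
\fg_1\oplus\C\to\fg_1\oplus\C,\qquad(v,s)\mapsto\big(Av+s\gamma_1,\ (\gamma_{-1},v)\big).
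\]
This map sends $\fh_1\oplus\C$ to $N_1$, with determinant $j(\gamma,\gamma')$. The induced map of quotients $N_1\to\fh_1\oplus\C$ is, up to signs, the transpose of the map defining $j(\gamma',\gamma)$.
\end{proof}

\begin{prop}\label{prop:two}
There is a dense open $\Gm$-stable subset $\fD^\circ\subset\fD$ with the following property. An arc $a$ meeting $\fD^\circ$ transversely has exactly two lifts $\gamma,\gamma'$. The map $[N/H]\to\fc$ is \'etale along them, and they form a flip with $j(\gamma,\gamma')\ne0$. The labels $\tilde x$ and $\iota\tilde x$ are distinct, and they are the only points of $\wt\fD$ over $a(0)$.
\end{prop}

\begin{proof}
In the model \eqref{eq:model}, the two lifts have $(u,v)=(z,1)$ and $(1,z)$, up to units. This proves everything except the last sentence.

Let $\tilde y\in\lambda^\perp/W_\lambda$ lie over $a(0)$. By Proposition \ref{prop:generic}(2), it is the image of some $\gamma_0\in N_0$. This element has a nontrivial stabilizer, so by \eqref{eq:model} its orbit is closed. The slice at $\gamma_0$ then gives a flip over $a$ with label $\tilde y$. Hence $\tilde y\in\{\tilde x,\iota\tilde x\}$.

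Suppose that $\iota$ fixes a general point of $\lambda^\perp/W_\lambda$. Then $\lambda=-\lambda$ in $\Theta$, and some element of $W$ negates $\lambda$ and fixes $\lambda^\perp$ pointwise. That element is a reflection, which contradicts Lemma \ref{lem:colors}(3).
\end{proof}

\begin{cor}\label{cor:pf}
The determinant of $\fg^\vee$ on $S_X$ is the square of a reduced equation $\Pf_X$ of $\fD$, and $\fD$ is the branching divisor of \cite{HLM}. The module $S_X$ is symplectic. Each $V^{v_D}$ occurs in it once, except that it occurs twice when $v_D$ is half a coroot.
\end{cor}

\begin{proof}
The determinant is the norm of the function $\lambda$ on $\coprod_\lambda\ft/W_\lambda$. Its divisor is thus the pushforward of $\wt\fD$, which is $2\fD$ by Proposition \ref{prop:two}. There is one regular orbit over each point of $\fc\setminus\fD$, and there are two over each point of $\fD^\circ$.

The summands of $S_X$ come in dual pairs $V^{\pm\lambda}$, except when $\lambda=-\lambda$ in $\Theta$. In that case $V^\lambda$ is symplectic, because $\langle2\rho,\lambda\rangle$ is odd. If $\lambda$ is $W$-conjugate to $-\lambda$, then $\lambda^\perp/W_\lambda$ has degree two over its image unless $\lambda$ is half a coroot. The multiplicities now follow from Proposition \ref{prop:two}.
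\end{proof}

\section{The Relative Hitchin Fibration}\label{sec:rel}

Over $\cA^\flat$, a fiber of $h$ depends only on the restriction of $a$ to a neighborhood of $a^{-1}(\fD)$. We use this to enlarge the Hitchin base.

\subsection{Local Families}

\begin{definition}
A \emph{local family} consists of a variety $S$, an open set $U\subset C\times S$, and a section $a$ of $\fc_L$ over $U$, such that $\fD_a=\{\Pf_X(a)=0\}$ is finite of degree $d$ over $S$. We write $h\colon\cM_S\to S$ for the derived stack of lifts of $a$ to $[N/H]_L$. We write $S^\natural\subset S$ for the open set where $a$ meets $\fD$ transversely and only in $\fD^\circ$.
\end{definition}

The tautological section over $C\times\cA^\flat$ is a local family, which we call the \emph{global family}. The formation of $\cM_S$ commutes with derived base change. By Proposition \ref{prop:generic}, it does not change when $U$ is shrunk around $\fD_a$. By Proposition \ref{prop:two}, $h$ is finite and \'etale of degree $2^d$ over $S^\natural$.

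Let $V$ be an $H$-module. Since $\chi$ is flat, $(\C[N]\otimes V)^H$ is a graded free $\C[\fc]$-module. It gives a vector bundle $V^-$ on $U$, and we put $V^+=((V^*)^-)^*$. For every lift $(E,\gamma)$, evaluation of covariants at $\gamma$ gives inclusions
\begin{equation}\label{eq:sandwich}
V^-\subset V_E\subset V^+.
\end{equation}
They are equalities away from $\fD_a$, and their cokernels are flat over the base.

\begin{lem}\label{lem:rep}
$\cM_S$ is a projective, quasi-smooth derived $S$-scheme of virtual relative dimension zero.
\end{lem}

\begin{proof}
Take $V$ faithful. By \eqref{eq:sandwich}, a lift is determined by a point of the Quot scheme of $V^+/V^-$, which is projective over $S$. Such a point comes from a lift exactly when the reduction to $H$ and the section $\gamma$ extend across $\fD_a$. These are closed conditions, because $\GL(V)/H$ and $N$ are affine. So the classical truncation is projective.

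Deformations are governed by $R\Gamma(U,\gamma^*T_\chi)$, where $T_\chi=(\fh\to N\to T\fc)$ lies in degrees $-1,0,1$. The complex $\gamma^*T_\chi$ is acyclic away from $\fD_a$. So its direct image is perfect, of amplitude $[0,1]$. This gives representability \cite[Appendix C]{TV} and quasi-smoothness. By Propositions \ref{prop:generic} and \ref{prop:slice}, $T_\chi$ is acyclic outside a subset of codimension two in $N$. Its determinant is therefore a unit on $N$, and the virtual dimension is zero.
\end{proof}

The bundle $\cN$ also has a local description. Let $V$ be $\fh$ or $\fg$. The direct image of $(V^+/V^-)\otimes K^{1/2}$ on $S$ is a quadratic bundle under the residue pairing. In it, $V_E/V^-$ defines a Lagrangian subbundle. \'Etale locally on $S$, choose a spinor module, and let $\pf(V_E)$ be the line annihilated by this Lagrangian. This defines $\cN=\pf(\fh_E)^{\otimes2}\otimes\pf(\fg_E)^{-1}$ on $\cM_S$.

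For the global family, this is the construction of the Pfaffian in \cite[\S4.2]{BD}, up to a line bundle from the base. The derived structure causes no ambiguity. Indeed, $\pf(V_E)$ is a square root of the determinant of the Lagrangian, and square roots extend uniquely from the classical truncation.

\subsection{Smallness}

Fix $\nu$ such that $\Pf_X^\nu$ annihilates both the cokernel of $d\chi$ on $N$ and the $\C[\fc]$-module $N^+/N^-$. We call a local family \emph{versal} if $S$ is smooth and, for all $s\in S$, the derivative of $a$
\[
T_sS\to H^0\big(U_s,\ a_s^*T\fc_L/\Pf_X(a_s)^{2\nu}\big)
\]
is onto. For a versal family and for the global family, the map $U\to\fc_L$ is smooth near $\fD_a$. In both cases $S^\natural$ is dense, by generic smoothness.

\begin{lem}\label{lem:versal}
\'Etale locally on $\cA^\flat$, the global family is the restriction of a versal family, after shrinking $U$.
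\end{lem}

\begin{proof}
Let $a_0\in\cA^\flat$, and choose $\infty\in C\setminus\fD_{a_0}$. Write $\cA=\bigoplus_iH^0(C,L^{e_i})$, and enlarge it to $\cA'=\bigoplus_iH^0(C,L^{e_i}(m\infty))$. The zero scheme of $\Pf_X$ in $(C\setminus\infty)\times\cA'$ is quasi-finite over a neighborhood of $a_0$. Over an \'etale neighborhood $S$ of $a_0$, it is the disjoint union of a finite part and a part which misses the fiber over $a_0$. Let $U$ be the complement of the second part. For $m\gg0$, this family is versal near $a_0$. Over $\cA^\flat$ the finite part has degree $d$, so it is all of $\fD_a$.
\end{proof}

For nonzero coweights $\mu_1,\dots,\mu_k$ of $H$, let $\cM_S^{\mu_1,\dots,\mu_k}$ classify the following data: distinct points $x_1,\dots,x_k$, and two lifts $(E,\gamma)$, $(E',\gamma')$ of the same $a_s$, which have relative position $\mu_i$ at $x_i$ and agree elsewhere.

\begin{prop}\label{prop:small}
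For a versal family, the following hold.
\begin{enumerate}
\item $\cM_S$ is a smooth scheme of pure dimension $\dim S$.
\item $\cM_S^{\mu_1,\dots,\mu_k}$ is empty, or smooth of pure dimension $\dim S+\sum_i(1-\Delta(\mu_i))$.
\item The map $h$ is small. That is, for $e\ge1$, the locus in $S$ where the fibers have dimension at least $e$ has codimension at least $2e+1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The relative obstruction space at $\gamma$ is the cokernel of $d\chi\colon N_E\otimes L\to a_s^*T\fc_L$. By versality, $T_sS$ maps onto it. Now apply Lemma \ref{lem:rep}.

(2) We first show that tangent vectors to $\cM_S$ which keep $E$ fixed can change $\gamma$ arbitrarily modulo $\Pf_X^\nu$. Let $\dot\gamma$ be any section of $N_E\otimes L$ near $\fD_{a_s}$. Choose $\dot a\in T_sS$ congruent to $d\chi(\dot\gamma)$ modulo $\Pf_X^{2\nu}$. The difference is the image under $d\chi$ of a section divisible by $\Pf_X^\nu$. Adding that section to $\dot\gamma$ gives the required tangent vector.

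The tuples consisting of $(E,\gamma)\in\cM_S$, points $x_i$, and a modification $E'$ of $E$ of type $\mu_i$ at $x_i$ form a smooth scheme. Its dimension is $\dim S+\sum_i(1+\rho_\fh(\mu_i))$. On it, $\gamma$ defines a section of the bundle with fiber $(N_E/N_E\cap N_{E'})\otimes L$, which has rank $\sum_i\rho_N(\mu_i)$. The zero scheme of this section is $\cM_S^{\mu_1,\dots,\mu_k}$. At a zero, the fiber of the bundle is annihilated by $\Pf_X^\nu$, by \eqref{eq:sandwich}. So the section is transverse to zero.

(3) Let $\gamma\ne\gamma'$ lie in the same connected component of a fiber of $h$. At each point of $\fD_{a_s}$, they lie in the same component of $\Gr_H$. So their relative positions $\mu_i$ lie in the coroot lattice of $H$. By \eqref{eq:sandwich}, only finitely many tuples $(\mu_i)$ occur. By (2) and Proposition \ref{prop:ineq}, such pairs lie in a set of dimension at most $\dim S-1$. A fiber of dimension $e\ge1$ contributes a family of such pairs of dimension $2e$. The bound follows.
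\end{proof}

\section{The Dirac-Higgs Bundle}\label{sec:DH}

For a local family, let $\wt C_\lambda\to U$ be the pullback of $\pi_\lambda$. Let $Z_\lambda\subset\wt C_\lambda$ be the zero scheme of the section $\lambda$ of $L$. Then $Z=\coprod_\lambda Z_\lambda=a^{-1}(\wt\fD)$ is finite and flat over $S$, of degree $2d$. By Lemma \ref{lem:det} and Proposition \ref{prop:two}, it is \'etale over $S^\natural$. Define a line bundle $\vartheta$ on $Z$ by
\[
\vartheta|_{Z_\lambda}=K^{1/2}\otimes L^{n_\lambda+1}.
\]
The Jacobian of $\pi_\lambda$ has degree $2n_\lambda+1$. So adjunction gives $\omega_{Z/S}=\vartheta^{\otimes2}$.

Let $\cV$ be the direct image of $\vartheta$ on $S$. For any nonzero constants $c_\lambda=c_{-\lambda}$, duality for $Z\to S$ gives a nondegenerate symmetric form on $\cV$:
\begin{equation}\label{eq:form}
\langle f,f'\rangle=\mathrm{Tr}_{Z/S}(c\,f\,\iota^*f'),\qquad\text{equal over }S^\natural\text{ to}\quad\sum_{\tilde x\in Z_s}c_\lambda\frac{f(\tilde x)f'(\iota\tilde x)}{Q(\tilde x)}.
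\end{equation}
Rescaling the summands of $\cV$ changes the $c_\lambda$ arbitrarily, so their values will not matter.

A point $\xi\in\cP_{G^\vee}$ gives a line bundle $\xi_\lambda$ on $\wt C_\lambda$, since the character $\lambda$ is $W_\lambda$-invariant. We have $\iota^*\xi_{-\lambda}=\xi_\lambda^{-1}$.

\begin{lem}\label{lem:DH}
On $\cP_{G^\vee}|_{\cA^\flat}$, the bundle $\DH(V^\lambda)$ is the direct image of $\xi_\lambda\otimes\vartheta$ from $Z_\lambda$. The quadratic form on $\DH(S_X)$ has the form \eqref{eq:form}.
\end{lem}

\begin{proof}
We use the standard description of a minuscule representation over the Kostant slice. It comes from the identification $V^\lambda\otimes\C[\fc]=H_G^*(\Gr_G^\lambda)$ \cite{Gi,YZ}. Namely, $V^\lambda\otimes\C[\fc]$ is a free $\C[\ft]^{W_\lambda}$-module of rank one, generated by an extreme weight vector. The tautological element acts on it by $\lambda$, and the regular centralizer acts through the character $\lambda$.

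The generator has weight $n_\lambda+\frac12$ for the principal grading. So the bundle associated with $V^\lambda$ at $\xi$ is $\pi_{\lambda*}(\xi_\lambda)\otimes L^{n_\lambda+1/2}$, with Higgs field $\lambda$. Taking the cokernel gives the first claim.

Under the symplectic form of $S_X$, a function $f$ on $\coprod_\lambda\ft/W_\lambda$ is adjoint to $\iota^*f$. This can be checked over the regular semisimple locus. So the symplectic form is $\mathrm{Tr}_{\pi}(c\,f\,\iota^*f')$ for some unit $c$, where $\mathrm{Tr}_\pi$ is the duality trace of $\coprod_\lambda\pi_\lambda$. The unit $c$ is constant on each affine space $\ft/W_\lambda$. Taking residues along $Z$ gives \eqref{eq:form}.
\end{proof}

\section{Duality: The Clifford Action and the Fourier-Mukai Dual}\label{sec:duality}

\subsection{The Clifford Action}

Fix a versal family and $\lambda\in\Theta$. By Proposition \ref{prop:small}, the space $\cM_S^\lambda$ of flips $(\gamma,\gamma')$ is smooth of dimension $\dim S$. It has proper projections $q_1,q_2$ to $\cM_S$, and the label maps it to $Z_\lambda$. For $V=\fh,N,\fg$, let $V_1$ now denote the vector bundle $V_E/(V_E\cap V_{E'})$ on $\cM_S^\lambda$.

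We described $\cM_S^\lambda$ as the zero scheme of a section of $N_1\otimes L$. The ambient scheme is smooth over $\cM_S$, and its relative tangent bundle is an extension of $K^{-1}$ by $\fh_1$. So
\[
\omega_{q_1}=\det N_1\otimes(\det\fh_1)^{-1}\otimes K\otimes L^{n_\lambda+1},
\]
and the Jacobian of $q_1$ is $\pm j(\gamma,\gamma')$. On the other hand, Clifford multiplication gives isomorphisms
\begin{equation}\label{eq:pf}
\det(V_1\otimes K^{1/2})\otimes\pf(V_{E'})\xrightarrow{\ \sim\ }\pf(V_E),\qquad V=\fh,\ \fg.
\end{equation}
Take the square of \eqref{eq:pf} for $\fh$, and divide it by \eqref{eq:pf} for $\fg$. Since $\fg_1=\fh_1\oplus N_1$ and $\operatorname{rk}N_1=\operatorname{rk}\fh_1+1$, we obtain an isomorphism
\[
\theta\colon\vartheta\otimes q_2^*\cN\xrightarrow{\ \sim\ }q_1^*\cN\otimes\omega_{q_1}.
\]
For a section $f$ of $\vartheta$ on $Z_\lambda$, define an endomorphism of $R^0h_*\cN$ by
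\[
\psi(f)(s)=\mathrm{Tr}_{q_1}\,\theta(f\otimes q_2^*s).
\]
Summing over $\lambda$ defines $\psi(f)$ for all $f\in\cV$.

\begin{prop}\label{prop:clifford}
We have $\psi(f)\psi(f')+\psi(f')\psi(f)=\langle f,f'\rangle$, for a form of type \eqref{eq:form}.
\end{prop}

\begin{proof}
The sheaf $R^0h_*\cN$ is torsion free, so we may work at a point $s\in S^\natural$. Its fiber there is the sum of the lines $\cN_\gamma$ over the $2^d$ lifts. By Proposition \ref{prop:two}, a lift $\gamma$ has a unique flip $(\gamma,\gamma')$ at each $x\in\fD_{a_s}$. It is determined by the labels of these flips, and at each $x$ either of the two points of $Z_s$ over $x$ may occur.

We have $\psi(f)=\sum_{\tilde x\in Z_s}\psi_{\tilde x}(f)$. For each flip $(\gamma,\gamma')$ with label $\tilde x$, the operator $\psi_{\tilde x}(f)$ acts by
\begin{equation}\label{eq:psi}
\cN_{\gamma'}\to\cN_\gamma,\qquad v\mapsto\pm\,\theta(f(\tilde x)\otimes v)\big/j(\gamma,\gamma').
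\end{equation}
It is zero on the remaining lines. In particular $\psi_{\tilde x}(f)\psi_{\tilde x}(f')=0$.

Let $\tilde x$ and $\tilde y$ lie over different points of $C$. The vectors which enter \eqref{eq:pf} at these two points are orthogonal, so they anticommute. For $\fh$, the resulting sign is squared. For $\fg$, both bundles $\fg_1$ have odd rank, so the sign is $-1$. The Jacobian at one point is not changed by a flip at the other. Hence $\psi_{\tilde x}(f)$ and $\psi_{\tilde y}(f')$ anticommute.

It remains to treat $\tilde x$ and $\iota\tilde x$. Choose a coordinate at $x$, a frame of $L$, and dual bases as in \S\ref{sec:flips}. The isomorphisms \eqref{eq:pf} for a flip and for its reverse then compose to a sign, which depends only on the rank of $V_1$. So the anticommutator of $\psi_{\tilde x}(f)$ and $\psi_{\iota\tilde x}(f')$ acts on both $\cN_\gamma$ and $\cN_{\gamma'}$ by the same scalar
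\[
\pm\frac{f(\tilde x)f'(\iota\tilde x)}{j(\gamma,\gamma')\,j(\gamma',\gamma)}=\pm\frac{f(\tilde x)f'(\iota\tilde x)}{Q(\tilde x)}.
\]
Here we used Lemma \ref{lem:det}, and the sign depends only on $\pm\lambda$. Summing over $\tilde x$ gives \eqref{eq:form}.
\end{proof}

\subsection{The Vanishing Theorem}

\begin{thm}\label{thm:local}
For a versal family, and for the global family over $\cA^\flat$, the complex $h_*\cN$ is a vector bundle of rank $2^d$ in degree $0$. The operators $\psi$ give an isomorphism $\mathrm{Cl}(\cV)\simeq\mathcal End(h_*\cN)$.
\end{thm}

\begin{proof}
First let the family be versal, and put $\cK=h_*\cN$. Suppose that the closed set where $\cK$ is not a vector bundle in degree $0$ is nonempty. Let $(R,\mathfrak m)$ be the strict henselization of $S$ at a generic point of this set. Let $c=\dim R$, let $\Omega$ be the punctured spectrum of $R$, and let $e$ be the dimension of the closed fiber of $h$.

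If $e=0$, then $h$ is finite and flat over $R$, contrary to our assumption. So $e\ge1$. By Proposition \ref{prop:small}, $c\ge2e+1$.

The algebra $\mathrm{Cl}(\cV)$ is Azumaya of degree $2^d$, so it is a matrix algebra over $R$. By Proposition \ref{prop:clifford}, it acts on the vector bundle $\cK|_\Omega$, which has rank $2^d$. Hence $\cK|_\Omega$ is a sum of $2^d$ copies of one line bundle. This line bundle is trivial, since $R$ is regular. Therefore
\begin{equation}\label{eq:punct}
H^0(\Omega,\cK)\simeq R^{2^d},\qquad H^i(\Omega,\cK)=0\quad\text{for }0<i\le c-2.
\end{equation}

Both $\cK$ and its dual $h_*(\cN^{-1}\otimes\omega_h)$ have cohomology in degrees at most $e$. So $\cK$ is represented over $R$ by a complex of free modules in degrees $[-e,e]$. Hence $H^i_{\mathfrak m}(\cK)=0$ for $i<c-e$, and in particular for $i\le e$. Consider the exact sequence
\[
H^i_{\mathfrak m}(\cK)\to H^i(\cK)\to H^i(\Omega,\cK)\to H^{i+1}_{\mathfrak m}(\cK).
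\]
Since $1\le e\le c-2$, it follows from \eqref{eq:punct} that $H^i(\cK)=0$ for $0<i\le e$ and that $H^0(\cK)\simeq R^{2^d}$. This is a contradiction. So $\cK$ is a vector bundle. The map $\mathrm{Cl}(\cV)\to\mathcal End(\cK)$ is a map of Azumaya algebras of the same rank, hence an isomorphism.

For the global family, Lemma \ref{lem:versal} and derived base change give the result \'etale locally. On the dense open set $S^\natural$, the operators are given by the intrinsic formula \eqref{eq:psi}. So they glue.
\end{proof}

\subsection{Proof of the Main Theorem}

To restore the translations, we identify flips with Abel-Jacobi translations.

\begin{lem}\label{lem:flipAJ}
Let $(\gamma,\gamma')$ be a flip of type $\lambda$ at $x$, with $\gamma$ and $\gamma'$ regular in $\fg$. Lift its label to a point $\tilde x\in\wt C$. Then $p(\gamma)=\AJ(\tilde x,\lambda)\cdot p(\gamma')$, compatibly with the identification away from $x$.
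\end{lem}

\begin{proof}
The statement is local, and it makes sense for arbitrary $\gamma_i\in\fg_i(\bO)$ in \eqref{eq:flip} such that $\gamma$ and $\gamma'$ are regular. Suppose first that $a(x)$ is regular semisimple. The two Higgs bundles differ by an element of $J(\bF)/J(\bO)$, and each point of $\wt C$ over $x$ identifies this group with the coweight lattice. The element is conjugate to $\lambda$. By the definition of the label, it equals $\lambda$ at $\tilde x$.

In general, replace $\gamma_0$ by $\gamma_0+s\eta$, with $\eta\in\fg_0$ general. After a finite base change in $s$, the label lifts to $\ft$. We get two $J$-torsors on $\operatorname{Spec}\C[[s,z]]$, and by the first case an isomorphism between them away from the closed point. It extends because $J$ is affine. Now set $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $\cT'\subset\cT|_{\cA^\flat}$ be the open set where $\bd$ avoids the points over $\fD_a$. It is a smooth cover of $\cM^\circ_{G^\vee}|_{\cA^\flat}$. Away from $\fD_a$, the universal lift is regular and is pulled back from the base, by Proposition \ref{prop:generic}. So the pullback of $\bP$ to $\cM\times_\cA\cT'$, which is $\ell$, comes from a line bundle $\ell_0$ on $\cT'$. By base change and the projection formula,
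\[
\cF|_{\cT'}=h_*\cN\otimes\ell_0.
\]
Now apply Theorem \ref{thm:local}.

(2) On $\cT'$, the torsor $\xi=\Nm\,\cO(\bd)$ is trivialized near $\fD_a$. So Lemma \ref{lem:DH} gives $\DH(S_X)|_{\cT'}=\cV$. After rescaling $\psi$ by constants, Theorem \ref{thm:local} gives the required isomorphism on $\cT'$. It remains to show that it descends.

This is an equality of maps between vector bundles on a reduced stack. So we may check it over the dense open set where $a$ is transverse both to the discriminant and to $\fD^\circ$, and misses $\fD\setminus\fD^\circ$. There, for a flip with label $\tilde x$, Lemma \ref{lem:flipAJ} and \eqref{eq:H} give an isomorphism
\begin{equation}\label{eq:wilson}
\xi_\lambda|_{\tilde x}\otimes\bP(p(\gamma'),\xi)\simeq\bP(p(\gamma),\xi),
\end{equation}
which does not involve $\bd$. Trivialize $\xi_\lambda|_{\tilde x}$ by means of $\bd$. By the compatibility of \eqref{eq:H} with \eqref{eq:Hdual}, the isomorphism \eqref{eq:wilson} then becomes the identity of $\ell_0$. So $\psi\otimes\mathrm{id}_{\ell_0}$ is the tensor product of \eqref{eq:psi} and \eqref{eq:wilson}, summed over all flips. It therefore descends.

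(3) By Corollary \ref{cor:pf}, we can write $\Theta=\Theta^+\sqcup\Theta^-$, with $\Theta^-=-\Theta^+$ and $S_X^\pm\simeq\bigoplus_{\lambda\in\Theta^\pm}V^\lambda$. Over $S^\natural$, let $\gamma^0$ be the unique lift all of whose flips $(\gamma^0,\gamma')$ have type in $\Theta^-$.

In a versal family, the closure of this section is a connected component of the smooth scheme $\cM_S$. It is birational to $S$, and it contracts no divisor because $h$ is small. Since $S$ is smooth, it is isomorphic to $S$. By Lemma \ref{lem:versal}, $\gamma^0$ thus extends to an open and closed section of $h$ over $\cA^\flat$.

Along this section $h$ is \'etale. So the torsion complex $(\gamma^0)^*T_\chi$ is acyclic, and $d\chi$ is onto along $\gamma^0$. By Kostant's differential criterion, $\gamma^0$ is everywhere regular.

Take $p\circ\gamma^0$ as the origin. Then $\bP$ is trivial along $\gamma^0$. So is $\cN$, because $\cA^\flat$ is open in an affine space. The component $\gamma^0$ therefore contributes a direct summand $\cO\subset\cF$. By \eqref{eq:psi}, this summand is annihilated by the Lagrangian subbundle $\bigoplus_{\lambda\in\Theta^-}\DH(V^\lambda)$. By (2), applying the opposite Lagrangian to it gives an isomorphism $\bigwedge^\bullet\DH(S_X^+)\simeq\cF$.
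\end{proof}

\section{Examples}\label{sec:examples}

In each example, the set $\Theta$ can be read off from the equation $\Delta(\lambda)=1$.

\subsection{The Triple Product Case $X=\PGL_2^3/\PGL_2$}

Here $N\simeq\fh\oplus\fh$. The set $\Theta$ consists of the fundamental coweight, and $S_X=\mathrm{std}^{\otimes3}$. In the coordinates $d_i=\det x_i$ on $\fc$, it is shown in \cite{HLM} that
\[
\Pf_X=d_1^2+d_2^2+d_3^2-2(d_1d_2+d_1d_3+d_2d_3).
\]
Theorem \ref{thm:main} gives a spinor bundle of rank $2^{4\deg L}$ over all triples $d_i\in H^0(C,L^2)$ for which this expression is not identically zero. The $d_i$ may have multiple zeros or common zeros, and they may vanish identically.

\subsection{The Gross-Prasad Case $X=\SO_n\times\SO_{n+1}/\SO_n$}

Let $n\ge3$. Here $N\simeq\fh\oplus\C^n$, so $\Delta(\mu)=\sum_i|\mu_i|$. Thus $\Theta$ consists of the class of $(1,0,\dots,0)$, and $S_X=\mathrm{std}\otimes\mathrm{std}$. The locus $\cA^\flat$ consists of the pairs of spectral curves of the two standard representations of $G^\vee$ which have no common component. For $L=K$, the spinor bundle has rank $2^{(g-1)\dim S_X}$. This agrees with the rank found in the de Rham setting in \cite{CW}.

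\subsection{The Rankin-Selberg Case $X=\GL_n\times\GL_{n+1}/\GL_n$}\label{sec:RS}

We use the trace form. Here $\Theta=\{\pm(1,0,\dots,0)\}$ and $\vartheta=K^{1/2}\otimes L^n$. A point of $\cM$ is a vector bundle $E$ of rank $n$, together with Higgs fields
\[
-A\ \text{ on }E,\qquad A'=\begin{pmatrix}A&u\\v&w\end{pmatrix}\ \text{ on }E\oplus\cO.
\]
Let $\pi\colon Y\to C$ be the total space of $L$, with tautological section $t$. Let $\Sigma$ and $\Sigma'$ be the curves in $Y$ defined by $a=\det(t-A)$ and $b=\det(t-A')$. Let $\cM^{\mathrm{cyc}}\subset\cM$ be the open substack where $u$ is generically a cyclic vector for $A$. This condition is automatic when $\Sigma$ and $\Sigma'$ have no common component, that is, over $\cA^\flat$.

\begin{lem}\label{lem:hilb}
$\cM^{\mathrm{cyc}}$ is the disjoint union, over $m\ge0$, of the derived intersections of $\Hilb^m(\Sigma/\cA)$ and $\Hilb^m(\Sigma'/\cA)$ inside $\Hilb^m(Y)\times\cA$. At a subscheme $D$, the spectral sheaves of $A$ and $A'$ are $I_{D/\Sigma}^\vee\otimes L^{-1}$ and $I_{D/\Sigma'}^\vee$. The bundle $\cN$ is the restriction of $\det(\vartheta^{[m]})$, where $\vartheta^{[m]}$ is the tautological bundle.
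\end{lem}

\begin{proof}
Let $F$ be the spectral sheaf of $A$. The map $u\colon\cO_\Sigma\to F\otimes L$ is a stable pair on a Gorenstein curve. So it is equivalent to a finite subscheme $D\subset\Sigma$ with $F\otimes L=I_{D/\Sigma}^\vee$ \cite[Appendix B]{PT}. The ideal of $D$ in $Y$ is generated by the maximal minors of $(t-A\mid u)$. By Riemann-Roch, the derived stack of such triples $(E,A,u)$ is quasi-smooth of virtual dimension $m$ over the space of $a$. This is the dimension of $\Hilb^m(\Sigma)$. So this stack is the classical relative Hilbert scheme, which is cut out regularly by $a|_D$.

The same discussion applies to $A'$ and its last basis vector. It gives the same $D$, since the cofactors of the last row of $t-A'$ are the same minors. Expansion along that row gives
\[
b=(t-w)a-v\,\mathrm{adj}(t-A)\,u.
\]
Duality for $\Sigma\to C$ identifies $E^*\otimes L$ with $\pi_*(I_{D/\Sigma}\otimes L^{n+1})$. So the linear map $(v,w)\mapsto b-ta$ fits into an exact sequence
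\[
0\to(E^*\otimes L)\oplus L\to\bigoplus_{i=1}^{n+1}L^i\to\pi_*(L^{n+1}|_D)\to0.
\]
The derived space of pairs $(v,w)$ with given $b$ is therefore the derived zero locus of $b|_D$. This proves the first two claims.

We have $N_E=\fh_E\oplus E\oplus E^*\oplus\cO$. So $\cN=\det R\Gamma(C,E\otimes K^{1/2})^{-1}$, up to a constant line. The cokernel of $u\colon L^{-1}\to F$ is $\mathcal Ext^2_Y(\cO_D,L^{-n-1})$, and $\omega_Y=K\otimes L^{-1}$. By Serre duality on $Y$, the bundle $\cN$ has fiber $\det\Gamma(D,K^{1/2}\otimes L^n)$, up to a line bundle from $\cA$. Such a line bundle is trivial.
\end{proof}

For example, if $\Sigma$ and $\Sigma'$ are singular at a common point, then the fiber of $h$ contains the $\mathbb P^1$ of length two subschemes supported there.

We recall Arinkin's kernel. Let $\Hilb^m(Y)\xleftarrow{\ q\ }\wt{\Hilb}{}^m(Y)\xrightarrow{\ \sigma\ }Y^m$ be the isospectral Hilbert scheme. Put $\cO(1)=\det\cO^{[m]}$ and $\Phi=(q_*\sigma^*(-))^{S_m}$. Let $\xi$ be a spectral sheaf on $\Sigma$, twisted so that the Kostant section corresponds to $\cO_\Sigma$. The Poincar\'e sheaf at $\xi$, pulled back along $D\mapsto I_{D/\Sigma}^\vee$ and viewed on $\Hilb^m(Y)$, is
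\begin{equation}\label{eq:arinkin}
\cQ(\xi)=\Phi(\xi^{\boxtimes m}\otimes\sgn)\otimes\cO(-1).
\end{equation}
This formula is how the kernel is constructed in \cite{Ar}. Its extension to generically regular Higgs fields on non-reduced curves is carried out in \cite[\S1.3]{Li1} and \cite{Fa}. We use only \eqref{eq:arinkin}, with the section $D=\emptyset$ as the origin of $\cM_G$.

\begin{proof}[Proof of Theorem \ref{thm:RS}]
Let $\xi$ and $\xi'$ be the two universal spectral sheaves over $\cM_{G^\vee}$, with $\xi$ transported to $\Sigma$ by $t\mapsto-t$. All functors below are relative to $\cM_{G^\vee}$. The Kostant twists are $L^{(n-1)/2}$ and $L^{n/2}$. So the standard resolution of $\xi$ on $Y$ gives
\[
R\Gamma(Y,\xi\otimes\xi'\otimes\vartheta)=\DH(\mathrm{std}_n\otimes\mathrm{std}_{n+1}).
\]
By Lemma \ref{lem:hilb} and the K\"unneth formula, the $m$-th piece of $\cM^{\mathrm{cyc}}$ contributes to the transform
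\[
R\Gamma\big(\Hilb^m(Y),\ \cQ(\xi)\otimes\cQ(\xi')\otimes\det\vartheta^{[m]}\big)=R\Gamma\big(\Hilb^m(Y),\ \cQ(\xi)\otimes\Phi((\xi'\otimes\vartheta)^{\boxtimes m}\otimes\sgn)\big).
\]
By Haiman's theorem \cite{Ha}, the map $q$ is finite, flat and Gorenstein, with $\omega_q=q^*\cO(-1)\otimes\sgn$. Duality for $q$ therefore gives $\cQ(\xi)=\Phi((\xi^{\boxtimes m})^*)^*$, where $*$ denotes the dual of a perfect complex.

The functor $\Phi$ is an equivalence from the $S_m$-equivariant derived category of $Y^m$ to the derived category of $\Hilb^m(Y)$. This is the McKay correspondence of \cite{BKR,Ha}, in the form given in \cite{Kr}. Being a statement about kernels, it holds relative to any base. So the contribution above equals
\[
R\mathrm{Hom}_{Y^m}\big((\xi^{\boxtimes m})^*,\ (\xi'\otimes\vartheta)^{\boxtimes m}\otimes\sgn\big)^{S_m}=\big(R\Gamma(Y,\xi\otimes\xi'\otimes\vartheta)^{\otimes m}\otimes\sgn\big)^{S_m}.
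\]
This is $\bigwedge^m\DH(\mathrm{std}_n\otimes\mathrm{std}_{n+1})$. Summing over $m$ completes the proof.
\end{proof}

\end{document}
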